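\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Res}{\mathfrak{R}}
\newcommand{\Apt}{\mathfrak{A}}
\newcommand{\va}{\mathfrak{a}}
\newcommand{\vc}{\mathfrak{c}}
\newcommand{\vd}{\mathfrak{d}}
\newcommand{\ve}{\mathfrak{e}}
\newcommand{\vi}{\mathfrak{i}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On blocking sets of chambers and the minimum weight of building codes}
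\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine the dimension and the minimum weight of the residue codes and the subapartment codes of every finite building, over every field. This solves a problem of Barg, Gashi and Xu. The proof rests on a sharp lower bound for certain blocking sets of chambers. For thick buildings, we also show that the minimum weight code words of a residue code are multiples of residues, and that code words of small weight are linear combinations of few residues.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
A binary Reed--Muller code is spanned by the incidence vectors of the faces of a fixed dimension of a cube. Coble and Barg \cite{CB} replaced the cube by a finite Coxeter group, and its faces by the standard cosets of a fixed rank. They found the dimension of these \emph{Coxeter codes} and conjectured that the minimum weight is the size of the smallest such coset. The conjecture was proved by Barg, Gashi and Xu \cite{BGX} (see Theorem \ref{thin}).

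A Coxeter group is a thin building, and Coble proposed two ways of extending the construction to all finite buildings (see the account in \cite{BGX}). The \emph{residue code} is spanned by the residues of a fixed rank, and the \emph{subapartment code} by the subapartments of a fixed rank. For example, a word of a residue code of $\PG(n,q)$ is a function on complete flags which is a sum of functions that each depend on at most a prescribed number of the subspaces in the flag. Barg, Gashi and Xu \cite{BGX} pose the problem of determining the dimension and the minimum distance of these two families of codes.

In this paper we solve that problem for all finite buildings and all fields (see Theorem \ref{main}). In both families, the minimum weight is the weight of the smallest generator. The main difficulty lies with the residue codes, since restricting a code word to one apartment gives a bound that does not grow with the thickness of the building. For the residues of rank $2$ in $\PG(3,q)$, it gives $4$, whereas the true value is $(q+1)^2$.

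To close this gap we use the idea with which Petit and Van de Voorde \cite{PV} treated the code of points and lines of a generalised polygon. We construct many weighted incidence vectors that all have the same non-zero product with a given code word, so that the support of the code word is a blocking set. Our first result (Theorem \ref{blocking}) is that these blocking sets are at least as large as a residue. The same vectors then describe the code words of small weight in the thick case, and give a decoding algorithm (Corollary \ref{decoding}).

\subsection{Background}

\subsubsection{Coxeter groups and buildings}
Our reference for this subsection is \cite[Chapters 1, 2 and 5]{AB}. Throughout, $(W,S)$ is a finite Coxeter system of rank $n=|S|$ with length function $\ell$. We put $\eps(w)=(-1)^{\ell(w)}$ and
\[D(w)=\{s\in S\mid \ell(ws)<\ell(w)\}.\]
For $I\subseteq S$, the subgroup generated by $I$ is $W_I$, and its longest element is $w_I=w_I^{-1}$. We have $\ell(a)+\ell(a^{-1}w_I)=\ell(w_I)$ for all $a\in W_I$.

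Every coset $W_Iw$ has a unique shortest element $b$, and $\ell(ab)=\ell(a)+\ell(b)$ for all $a\in W_I$. The analogous statement holds for $wW_I$. The element $w$ is the shortest element of $wW_I$ if $D(w)\cap I=\emptyset$, and it is the unique longest one if $I\subseteq D(w)$.

\begin{definition}
A \emph{building} $\Delta$ of type $(W,S)$ is a non-empty set $\Ch$ of \emph{chambers} with a map $\delta:\Ch\times\Ch\to W$ such that, whenever $\delta(x,y)=w$ and $s\in S$:
\begin{enumerate}[(B1)]
\item $w=1$ if and only if $x=y$;
\item if $\delta(y,z)=s$, then $\delta(x,z)\in\{w,ws\}$, and $\delta(x,z)=ws$ if $\ell(ws)>\ell(w)$;
\item there is a chamber $z$ with $\delta(y,z)=s$ and $\delta(x,z)=ws$.
\end{enumerate}
\end{definition}

All buildings in this paper have finitely many chambers.

\begin{definition}
Let $I\subseteq S$.
\begin{itemize}
\item The \emph{residue of type $I$}, or \emph{$I$-residue}, of a chamber $x$ is \[R_I(x)=\{y\in\Ch\mid\delta(x,y)\in W_I\}.\]
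\item A map $\alpha$ from a subset of $W$ to $\Ch$ is an \emph{isometry} if $\delta(\alpha(a),\alpha(b))=a^{-1}b$ for all $a,b$ in its domain.
\item A \emph{chart of type $I$} is an isometry with domain $W_I$. Its image is a \emph{subapartment of type $I$}. A chart of type $S$ is called \emph{full}, and its image is an \emph{apartment}.
\end{itemize}
The \emph{rank} of a residue or subapartment of type $I$ is $|I|$.
\end{definition}

We will use the following standard properties.

\begin{lemma}(See \cite[Chapter 5]{AB})\label{standard}
\begin{enumerate}[(i)]
\item We have $\delta(y,x)=\delta(x,y)^{-1}$. The $I$-residues partition $\Ch$, and if $z'\in R_I(z)$, then $\delta(x,z')\in\delta(x,z)W_I$.
\item Let $\ell(ab)=\ell(a)+\ell(b)$. Then $\delta(x,z)=ab$ if and only if there is a chamber $y$ with $\delta(x,y)=a$ and $\delta(y,z)=b$. This chamber $y$ is unique.
\item Every isometry extends to a full chart.
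\end{enumerate}
\end{lemma}

A building is \emph{thick} if all residues of rank $1$ have at least three chambers, and \emph{thin} if they all have exactly two. Up to isomorphism, the only thin building is $W$ itself, with $\delta(a,b)=a^{-1}b$. Its $I$-residues are the cosets $wW_I$.

We say that $\Delta$ has \emph{order} $(q_s)_{s\in S}$ if every $\{s\}$-residue has $q_s+1$ chambers. Thin buildings and thick buildings have an order. If $\Delta$ has an order and $s_1\cdots s_l$ is a reduced word for $w$, we put
\[q_w=q_{s_1}\cdots q_{s_l},\qquad N_I=\sum_{u\in W_I}q_u,\qquad q=\min_{s\in S}q_s.\]
By Lemma \ref{standard}(ii), there are exactly $q_w$ chambers $z$ with $\delta(x,z)=w$. Hence every $I$-residue has $N_I$ chambers.

Buildings without an order will be handled by means of the following theorem, which says that every building is a subdivision of a thick one. Let $W$ act as a real reflection group with closed fundamental chamber $P$.

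\begin{theorem}(Scharlau \cite{Scharlau}, see also \cite[Section 3.7]{KL})\label{frame}
Let $\Delta$ be a building of type $(W,S)$. There exist a reflection subgroup $W'$ of $W$, with closed fundamental chamber $P'\supseteq P$ and corresponding simple reflections $S'$, and a thick building $\Delta'=(\Ch',\delta')$ of type $(W',S')$ with the following property. If $\Omega=\{f\in W\mid fP\subseteq P'\}$, then $\Delta$ is isomorphic to $\Ch'\times\Omega$ with
\[\delta\big((x,f),(y,g)\big)=f^{-1}\,\delta'(x,y)\,g.\]
\end{theorem}

Here every element of $W$ is uniquely of the form $af$ with $a\in W'$ and $f\in\Omega$.

\subsubsection{Codes}
Let $\F$ be a field and let $\F\Ch$ be the space of functions from $\Ch$ to $\F$, with the product $\langle\vc,\vd\rangle=\sum_{x\in\Ch}\vc(x)\vd(x)$. The dual of a subspace $\mathfrak{M}$ with respect to this product is $\mathfrak{M}^\perp$. The \emph{weight} $\wt(\vc)$ is the size of the support $\supp(\vc)$. We write $\vi_B$ for the incidence vector of a set $B$ of chambers, and $\vi_x$ for $\vi_{\{x\}}$. For a chart $\alpha$ of type $I$ we put
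\[\va_\alpha=\sum_{a\in W_I}\eps(a)\,\vi_{\alpha(a)}.\]
In characteristic $2$ this is the incidence vector of the subapartment $\alpha(W_I)$.

\begin{definition}
Let $\T$ be an \emph{upper family}, that is, a family of subsets of $S$ which is closed under taking supersets.
\begin{itemize}
\item The \emph{residue code} $\Res_\T$ is spanned by the vectors $\vi_R$, where $R$ is a residue with type in $\T$.
\item The \emph{subapartment code} $\Apt_\T$ is spanned by the vectors $\va_\alpha$, where $\alpha$ is a chart with type in $\T$.
\item The \emph{dual family} is $\T^*=\{K\subseteq S\mid S\setminus K\notin\T\}$.
\end{itemize}
\end{definition}

The family $\T^*$ is again an upper family, $\T^{**}=\T$, and every member of $\T$ meets every member of $\T^*$.

For $\T_k=\{J\subseteq S\mid |J|\geq k\}$ we write $\Res_k$ and $\Apt_k$, and we note that $\T_k^*=\T_{n-k+1}$. A generator of type $J$ is a signed sum of generators of any given type $I\subseteq J$. So $\Res_k$ and $\Apt_k$ are spanned by the generators of rank exactly $k$, and for $\F=\F_2$ they are the codes in the problem of \cite{BGX}.

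\subsubsection{Thin buildings and other known cases}

\begin{theorem}\label{thin}
Let $\Delta$ be thin, let $\F=\F_2$ and let $1\leq k\leq n$. Then $\Res_k=\Apt_k$, and:
\begin{enumerate}[(i)]
\item (Coble \& Barg \cite{CB}) the dual of $\Res_k$ is $\Res_{n-k+1}$, and the dimension of $\Res_k$ is the number of $w\in W$ with $|D(w)|\leq n-k$;
\item (Barg, Gashi \& Xu \cite{BGX}) the minimum weight of $\Res_k$ is $\min_{|J|=k}|W_J|$.
\end{enumerate}
\end{theorem}

We will not use this theorem. A few thick cases are known under other names.
\begin{itemize}
\item In rank $2$, the codes $\Res_1$ and $\Apt_2$ are the cut space and the cycle space of the incidence graph of a generalised polygon.
\item If $\Delta$ is a product of copies of one building of rank $1$, the binary codes $\Apt_k$ and $\Res_k$ are the Berman codes and their duals. Their minimum weights are $2^k$ and $(q+1)^k$, see \cite{NK}.
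\item The code $\Apt_n$ is the top homology of $\Delta$, that is, the Steinberg module. Its smallest supports were studied by Smith and Yoshiara, see \cite{MZ}.
\end{itemize}

Our description of the code words of small weight is modelled on a theorem of Sz\H{o}nyi and Weiner \cite{SW} about a different code. For $q=p^h>27$ with $p$ prime and $h>2$, they show that a word $\vc$ of the $p$-ary code of $\PG(2,q)$ of weight up to roughly $q\sqrt q$ is a linear combination of $\lceil\wt(\vc)/(q+1)\rceil$ lines.

\subsubsection{Blocking sets in generalised polygons}
If $\X$ is a family of sets, an \emph{$\X$-blocking set} is a set that meets every member of $\X$.

Petit and Van de Voorde \cite{PV} attach to each point $v$ of a generalised $2m$-gon of order $(s,t)$ a vector $\vc_v$ that is supported on the points not opposite $v$. The differences $\vc_v-\vc_w$ lie in the dual of the code spanned by the lines, so a code word has the same product with all the $\vc_v$. If this product is not zero, the support of the code word blocks all of their supports, and they prove that this takes at least $s+1$ points. The case in which the product is zero needs a separate argument, where they assume that $s\leq t$ and impose a condition on the field.

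We follow the same plan, with two changes. We choose the family of vectors according to the code word, in such a way that the common product is never zero. And we bound the blocking sets by averaging over apartments, a device which is familiar from work on the coboundary expansion of buildings \cite{LMM}.

\section{Blocking sets in finite buildings}

In this section, $J$ and $K$ are complementary subsets of $S$.

\subsection{The layers around a chamber}

For $s\in S$ we define a map $\tau_s:W_J\to W_J$. If $s\in J$, then $\tau_s(u)$ is the longer of $u$ and $us$. If $s\in K$, then $\tau_s$ is the identity.

\begin{definition}
If $s_1\cdots s_l$ is a reduced word for $w\in W$, we put
\[\pi(w)=\tau_{s_l}\circ\dots\circ\tau_{s_1}(1)\in W_J.\]
\end{definition}

This is the parabolic map of Billey, Fan and Losonczy \cite{BFL}. It plays the role that rank-selected retractions play for thin buildings in \cite{BGX}. We include proofs of the properties that we need.

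\begin{lemma}\label{pi}
The map $\pi$ is well defined, and the following hold.
\begin{enumerate}[(i)]
\item $\pi(u)=u$ for all $u\in W_J$, and $\pi^{-1}(1)=W_K$.
\item $\pi(awa')=\pi(w)$ for all $w\in W$ and $a,a'\in W_K$.
\item For $u\in W_J$ and $s\in J$, the set $\pi^{-1}(\{u,us\})$ is a union of cosets $wW_{K\cup\{s\}}$.
\item If $\Delta$ has an order, then $q_w\geq q_{\pi(w)}$ for all $w$, and $q_w\geq q\,q_{\pi(w)}$ if $w\notin W_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two reduced words for $w$ are related by braid moves, so we must check that the maps $\tau_s$ satisfy the braid relations. Let $s\neq t$, let $m$ be the order of $st$, and consider the two alternating products of $\tau_s$ and $\tau_t$ with $m$ factors. If $s,t\in J$, both send $u$ to the longest element of $uW_{\{s,t\}}$. If $s\in J$ and $t\in K$, both equal $\tau_s$, because $\tau_s^2=\tau_s$. If $s,t\in K$, both are the identity.
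\begin{enumerate}[(i)]
\item A reduced word for $u\in W_J$ has all its letters in $J$, and each letter increases the length. So $\pi(u)=u$. Moreover, $\pi(w)=1$ if and only if a reduced word for $w$ has no letter in $J$.
\item Let $t\in K$. Appending $t$ to a reduced word for the shorter of $w$ and $wt$ gives a reduced word for the longer one. Since $\tau_t$ is the identity, $\pi(wt)=\pi(w)$. In the same way, $\pi(tw)=\pi(w)$.
\item The same reasoning gives $\pi(ws)\in\{\pi(w),\pi(w)s\}$. Together with (ii), this shows that $\pi^{-1}(\{u,us\})$ is closed under right multiplication by $K\cup\{s\}$.
\item In the computation of $\pi(w)$, the letters $s_i$ at which the value changes form a reduced word for $\pi(w)$. If $w\notin W_J$, at least one letter is left out.\qedhere
\end{enumerate}
\end{proof}

\begin{definition}
The \emph{layers} around a chamber $x$ are the sets
\[L_u(x)=\{z\in\Ch\mid\pi(\delta(x,z))=u\},\qquad u\in W_J.\]
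\end{definition}

Lemma \ref{standard}(i) and Lemma \ref{pi} give the following.

\begin{corollary}\label{layers}
The layers around $x$ partition $\Ch$. Each layer is a union of $K$-residues, and $L_1(x)=R_K(x)$. For $u\in W_J$ and $s\in J$, the set $L_u(x)\cup L_{us}(x)$ is a union of $(K\cup\{s\})$-residues.
\end{corollary}

\subsection{The apartments through a subapartment}

For the rest of this section we assume that $\Delta$ has an order. For a chart $\alpha$, let $E(\alpha)$ be the set of full charts that extend $\alpha$. It is not empty by Lemma \ref{standard}(iii). Probabilities refer to a uniformly chosen $\beta\in E(\alpha)$.

\begin{lemma}\label{uniform}
Let $\alpha$ be a chart of type $I$. Write $w\in W$ as $w=ab$, where $a\in W_I$ and $b$ is the shortest element of $W_Iw$. Then $\beta(w)$ is uniformly distributed over the $q_b$ chambers $y$ with $\delta(\alpha(a),y)=b$.
\end{lemma}
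\begin{proof}
After composing $\alpha$ and its extensions with left multiplication by $a$, we may assume that $a=1$. Put $x=\alpha(1)$ and $v=w_Iw_S$. Then $v$ is the shortest element of $W_Iw_S$. We claim that $\beta\mapsto\beta(v)$ is a bijection from $E(\alpha)$ to $\{z\mid\delta(x,z)=v\}$.

Let $\delta(x,z)=v$. By Lemma \ref{standard}(ii), $\delta(\alpha(g),z)=g^{-1}v$ for all $g\in W_I$. So $\alpha$ extends to an isometry that sends $v$ to $z$, and hence to a full chart $\beta$ with $\beta(v)=z$. For every $g\in W$, such a chart satisfies
\[\delta(\alpha(w_I),\beta(g))=w_Ig\qquad\text{and}\qquad\delta(\beta(g),z)=(w_Ig)^{-1}w_S.\]
The lengths of these two elements add up to $\ell(w_S)$, so $\beta(g)$ is determined by Lemma \ref{standard}(ii). This proves the claim.

Next, we have
\[\ell(b^{-1}v)=\ell(w_S)-\ell(w_Ib)=\ell(w_S)-\ell(w_I)-\ell(b)=\ell(v)-\ell(b).\]
Let $\delta(x,y)=b$. By Lemma \ref{standard}(ii), $\beta(b)=y$ if and only if $\delta(y,\beta(v))=b^{-1}v$, and every chamber $z$ with $\delta(y,z)=b^{-1}v$ has $\delta(x,z)=v$. By the claim, exactly $q_{b^{-1}v}$ charts $\beta\in E(\alpha)$ satisfy $\beta(b)=y$. This number does not depend on $y$.
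\end{proof}

\begin{lemma}\label{hit}
Let $\alpha$ be a chart of type $K$, let $x=\alpha(1)$, and let $Q$ be a $K$-residue contained in $L_u(x)$. Then
\[\Pr\big(\beta(W)\cap Q\neq\emptyset\big)\leq\frac1{q_u}.\]
\end{lemma}
\begin{proof}
The elements $\delta(x,z)$ with $z\in Q$ lie in a single coset $wW_K$. Take $w$ to be its shortest element. At most one chamber $z\in Q$ has $\delta(x,z)=w$. Indeed, if $z$ is such a chamber and $z'\in Q$, then $\delta(x,z')=w\,\delta(z,z')$ by Lemma \ref{standard}(ii).

Suppose that $\beta(g)\in Q$. Then $g=\delta(x,\beta(g))\in wW_K$, so $\beta(w)$ lies in the same $K$-residue as $\beta(g)$. Hence $\beta(w)=z$. Write $w=ab$ as in Lemma \ref{uniform}, with $I=K$. The event $\beta(w)=z$ has probability at most $1/q_b$. By Lemma \ref{pi}(ii), $\pi(b)=\pi(w)=u$, so $q_b\geq q_u$ by Lemma \ref{pi}(iv).
\end{proof}

\subsection{\texorpdfstring{Residues as $\X$-blocking sets}{Residues as blocking sets}}

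\begin{definition}
For a full chart $\beta$ and $u\in W_J$, we put
\[X_{\beta,u}=\beta(\pi^{-1}(u))=\beta(W)\cap L_u(\beta(1)).\]
For a chart $\alpha$ of type $K$, we put $\X(\alpha)=\{X_{\beta,u}\mid\beta\in E(\alpha),\ u\in W_J\}$.
\end{definition}

\begin{lemma}\label{resblocks}
The set $X_{\beta,u}$ meets $R_J(\beta(1))$ in the single chamber $\beta(u)$. In particular, $R_J(\alpha(1))$ is an $\X(\alpha)$-blocking set.
\end{lemma}
\begin{proof}
The chamber $\beta(w)$ lies in $R_J(\beta(1))$ if and only if $w\in W_J$. In that case $\pi(w)=w$.
\end{proof}

We now show that there is no smaller $\X(\alpha)$-blocking set.

\begin{theorem}\label{blocking}
Assume that $\Delta$ has an order, and let $\alpha$ be a chart of type $K$. If a set $B$ of chambers meets exactly $\nu$ residues of type $K$, then
\begin{equation}\label{frac}
\sum_{u\in W_J}q_u\Pr\big(X_{\beta,u}\cap B\neq\emptyset\big)\leq\nu\leq|B|.
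\end{equation}
In particular, every $\X(\alpha)$-blocking set meets at least $N_J$ residues of type $K$, and the smallest size of an $\X(\alpha)$-blocking set is $N_J$.
\end{theorem}
\begin{proof}
Let $x=\alpha(1)$, and let $\nu_u$ be the number of $K$-residues in $L_u(x)$ that meet $B$. By Corollary \ref{layers}, $\nu=\sum_u\nu_u$. If $X_{\beta,u}$ meets $B$, then $\beta(W)$ meets one of these $\nu_u$ residues. By Lemma \ref{hit}, this has probability at most $\nu_u/q_u$, and \eqref{frac} follows.

If $B$ is an $\X(\alpha)$-blocking set, all the probabilities equal $1$, and the left hand side of \eqref{frac} is $N_J$. Lemma \ref{resblocks} shows that this size is attained.
\end{proof}

\section{Codes from finite buildings}

From now on, $\Delta$ is an arbitrary finite building unless stated otherwise, and $\T$ is an upper family.

\subsection{Dimension and duality}

The dimensions follow from a triangularity argument with descent sets. This type of argument is well known: see \cite{CB} for the thin case, and \cite{Bjorner,DDJMO} for closely related bases in the homology and cohomology of buildings.

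\begin{lemma}\label{orth}
Let $R$ be a residue of type $I$ and let $\alpha$ be a chart of type $I'$. If $I\cap I'\neq\emptyset$, then $\langle\vi_R,\va_\alpha\rangle=0$.
\end{lemma}
\begin{proof}
Let $s\in I\cap I'$. The chambers $\alpha(a)$ and $\alpha(as)$ have opposite signs in $\va_\alpha$, and $R$ contains either both or neither of them.
\end{proof}

\begin{lemma}\label{dual}
We have $\Res_\T^\perp=\Apt_{\T^*}$. For every chamber $x$,
\begin{align*}
\dim\Res_\T&=|\{z\in\Ch\mid S\setminus D(\delta(x,z))\in\T\}|,\\
\dim\Apt_\T&=|\{z\in\Ch\mid D(\delta(x,z))\in\T\}|.
\end{align*}
\end{lemma}
\begin{proof}
Call $\ell(\delta(x,z))$ the \emph{height} of $z$, and put $D_z=D(\delta(x,z))$. The sets
\[\Ch_1=\{z\mid S\setminus D_z\in\T\}\qquad\text{and}\qquad\Ch_2=\{z\mid D_z\in\T^*\}\]
partition $\Ch$.

Let $z\in\Ch_1$. By Lemma \ref{standard}(ii), $z$ is the unique chamber of least height in $R_{S\setminus D_z}(z)$. So the incidence vectors of these residues are linearly independent, and $\dim\Res_\T\geq|\Ch_1|$.

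Let $z\in\Ch_2$ and $w=\delta(x,z)$. Choose a full chart $\beta$ with $\beta(1)=x$ and $\beta(w)=z$. Then $a\mapsto\beta(wa)$, for $a\in W_{D_z}$, is a chart of type $D_z$, and $z$ is the unique chamber of greatest height in its image. So $\dim\Apt_{\T^*}\geq|\Ch_2|$.

By Lemma \ref{orth}, the two codes are orthogonal. Hence both inequalities are equalities and the codes are each other's duals. Replacing $\T$ by $\T^*$ gives the second formula.
\end{proof}

\subsection{Two families of weighted incidence vectors}

As before, $J$ and $K$ are complementary subsets of $S$, and $\pi$ is the associated map.

\begin{definition}
For a full chart $\beta$, a chamber $x$ and $u\in W_J$, we put
\[\vc_{\beta,u}=\eps(u)\sum_{w\in\pi^{-1}(u)}\eps(w)\,\vi_{\beta(w)}\qquad\text{and}\qquad\vd_{x,u}=\eps(u)\,\vi_{L_u(x)}.\]
\end{definition}

The vector $\vc_{\beta,u}$ has support $X_{\beta,u}$, and its value at $\beta(u)$ is $1$. If $\alpha$ is a chart of type $K$ and $\beta\in E(\alpha)$, then $\vc_{\beta,1}=\va_\alpha$. Similarly, $\vd_{x,1}=\vi_{R_K(x)}$.

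\begin{lemma}\label{differences}
Let $u\in W_J$.
\begin{enumerate}[(i)]
\item The vector $\vc_{\beta,1}-\vc_{\beta,u}$ is a signed sum of vectors $\va_\gamma$, where each $\gamma$ is a chart of type $K\cup\{s\}$ for some $s\in J$.
\item The vector $\vd_{x,1}-\vd_{x,u}$ is a signed sum of vectors $\vi_R$, where each $R$ is a residue of type $K\cup\{s\}$ for some $s\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in W_J$ and $s\in J$, we have
\[\vc_{\beta,v}-\vc_{\beta,vs}=\eps(v)\sum_{w\in\pi^{-1}(\{v,vs\})}\eps(w)\,\vi_{\beta(w)}.\]
By Lemma \ref{pi}(iii), the sum splits over cosets $wW_{K\cup\{s\}}$. Such a coset contributes $\pm\va_\gamma$, where $\gamma(a)=\beta(wa)$. Likewise,
\[\vd_{x,v}-\vd_{x,vs}=\eps(v)\,\vi_{L_v(x)\cup L_{vs}(x)},\]
and Corollary \ref{layers} applies. Both statements follow by adding these identities along a reduced word for $u$.
\end{proof}

The second family already settles the subapartment codes.

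\begin{lemma}\label{aptbound}
If $0\neq\vc\in\Apt_\T$, then $\wt(\vc)\geq|W_J|$ for some $J\in\T$.
\end{lemma}
\begin{proof}
Choose $K\subseteq S$ maximal such that $\langle\vc,\vi_{R_K(x)}\rangle\neq0$ for some chamber $x$. This is possible because the empty set has this property. By Lemma \ref{orth}, $K\notin\T^*$, so $J=S\setminus K\in\T$. By Lemma \ref{differences}(ii) and the maximality of $K$,
\[\forall u\in W_J:\ \langle\vc,\vd_{x,u}\rangle=\langle\vc,\vd_{x,1}\rangle\neq0.\]
So $\supp(\vc)$ meets each of the $|W_J|$ disjoint layers around $x$.
\end{proof}

For the residue codes, we make the corresponding choice with charts. It is the analogue of choosing a maximal monomial of a Boolean polynomial.

\begin{definition}
Let $0\neq\vc\in\F\Ch$. A \emph{leading type} of $\vc$ is a set $K\subseteq S$ that is maximal such that $\langle\vc,\va_\alpha\rangle\neq0$ for some chart $\alpha$ of type $K$.
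\end{definition}

Every non-zero vector has a leading type, since the subapartments of type $\emptyset$ are the single chambers.

\begin{lemma}\label{leading}
Let $K$ be a leading type of $\vc$, and let $J=S\setminus K$.
\begin{enumerate}[(i)]
\item If $\vc\in\Res_\T$, then $J\in\T$.
\item For all full charts $\beta$ and all $u\in W_J$, we have $\langle\vc,\vc_{\beta,u}\rangle=\langle\vc,\vc_{\beta,1}\rangle$.
\item If $\Delta$ has an order, then $\supp(\vc)$ meets at least $N_J$ residues of type $K$. In particular, $\wt(\vc)\geq N_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be a chart of type $K$ with $\langle\vc,\va_\alpha\rangle\neq0$. If $\vc\in\Res_\T$, then Lemma \ref{orth} gives $K\notin\T^*$, which is (i). Part (ii) follows from Lemma \ref{differences}(i) and the maximality of $K$. By (ii),
\[\forall\beta\in E(\alpha),\ \forall u\in W_J:\ \langle\vc,\vc_{\beta,u}\rangle=\langle\vc,\va_\alpha\rangle\neq0.\]
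So $\supp(\vc)$ is an $\X(\alpha)$-blocking set, and Theorem \ref{blocking} gives (iii).
\end{proof}

\subsection{Vectors of small weight}

In a thick building, a vector whose weight is close to the bound of Lemma \ref{leading} is almost constant on some residue.

\begin{lemma}\label{stability}
Assume that $\Delta$ is thick. Let $K$ be a leading type of $\vc$, and let $J=S\setminus K$. Then there are a $J$-residue $R$ and a scalar $\lambda\neq0$ such that
\[|\{z\in R\mid\vc(z)\neq\lambda\}|\leq\frac{2\,(\wt(\vc)-N_J)}{q-1}.\]
\end{lemma}
\begin{proof}
Let $B=\supp(\vc)$. By Lemma \ref{leading}(iii), there is a chamber $x\in B$ with $|B\cap R_K(x)|\leq|B|/N_J$. Put $R=R_J(x)$ and $\lambda=\vc(x)$. For $u\in W_J$, let
\[B_u=(B\cap L_u(x))\setminus R\qquad\text{and}\qquad e_u=|\{z\mid\delta(x,z)=u,\ \vc(z)\neq\lambda\}|.\]
We need to bound $e=\sum_ue_u$. Since $B_1=(B\cap R_K(x))\setminus\{x\}$, and since $B$ contains at least $N_J-e$ chambers of $R$, we have
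\begin{equation}\label{two}
N_J|B_1|\leq|B|-N_J\qquad\text{and}\qquad\sum_{u\in W_J}|B_u|=|B\setminus R|\leq|B|-N_J+e.
\end{equation}

Now choose $\beta$ uniformly among all full charts with $\beta(1)=x$. By Lemma \ref{uniform} with $I=\emptyset$, a chamber $z$ with $\delta(x,z)=w$ lies in $\beta(W)$ with probability $1/q_w$. If $z\in B_u$, then $\pi(w)=u$ and $w\notin W_J$, so this probability is at most $1/(q\,q_u)$ by Lemma \ref{pi}(iv).

Suppose that $\beta(W)$ is disjoint from $B_1\cup B_u$. By Lemma \ref{resblocks}, we then have $X_{\beta,1}\cap B=\{x\}$ and $X_{\beta,u}\cap B\subseteq\{\beta(u)\}$. Lemma \ref{leading}(ii) gives
\[\vc(\beta(u))=\langle\vc,\vc_{\beta,u}\rangle=\langle\vc,\vc_{\beta,1}\rangle=\lambda.\]
It follows that
\[\frac{e_u}{q_u}=\Pr\big(\vc(\beta(u))\neq\lambda\big)\leq\frac{|B_1|}{q}+\frac{|B_u|}{q\,q_u}.\]
We multiply by $q\,q_u$, sum over $u\in W_J$ and use \eqref{two}. This gives $qe\leq2(|B|-N_J)+e$, as required.
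\end{proof}

\subsection{Buildings without an order}

We now remove the assumption that $\Delta$ has an order, by combining the thick case with the thin case.

\begin{lemma}\label{weak}
If $0\neq\vc\in\Res_\T$, then $\wt(\vc)\geq|R|$ for some residue $R$ with type in $\T$.
\end{lemma}
\begin{proof}
If $\Delta$ has an order, this is Lemma \ref{leading}(i) and (iii). In general, write $\Ch=\Ch'\times\Omega$ as in Theorem \ref{frame}. A prime will indicate that a symbol refers to $\Delta'$.

We first describe the $J$-residue of a chamber $(x,f)$. Choose a point $p\in fP$ whose stabiliser in $W$ is $fW_Jf^{-1}$. Then $p\in wP$ if and only if $w\in fW_J$. Since $p\in P'$, its stabiliser in $W'$ is $W'_I$ for some $I\subseteq S'$. Suppose that $p\in agP$ with $a\in W'$ and $g\in\Omega$. Then $a^{-1}p\in P'$, and since $P'$ meets every $W'$-orbit only once, $a\in W'_I$. Therefore, with $\Phi=fW_J\cap\Omega$,
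\begin{equation}\label{product}
fW_J=W'_I\,\Phi\qquad\text{and}\qquad R_J((x,f))=R'_I(x)\times\Phi.
\end{equation}

So we can write $\vc=\sum_i\lambda_i\vi_{R'_i\times\Phi_i}$, where $R'_i\times\Phi_i$ is a residue of $\Delta$ of type $J_i\in\T$, and $R'_i$ is a residue of $\Delta'$ of type $I_i$. For $f\in\Omega$, let $\vc^f\in\F\Ch'$ be the function $x\mapsto\vc(x,f)$. Choose $K'\subseteq S'$ maximal such that, for some chart $\alpha$ of type $K'$ in $\Delta'$, the function
\[\vv:\Omega\to\F:f\mapsto\langle\vc^f,\va_\alpha\rangle\]
is not zero. Put $J'=S'\setminus K'$. If $\vv(f)\neq0$, then $K'$ is a leading type of $\vc^f$. Lemma \ref{leading}(iii), applied in $\Delta'$, gives
\begin{equation}\label{thickpart}
\wt(\vc)\geq N'_{J'}\wt(\vv).
\end{equation}

By Lemma \ref{orth}, $\vv=\sum_i\lambda_i\langle\vi_{R'_i},\va_\alpha\rangle\,\vi_{\Phi_i}$ is a linear combination of those $\vi_{\Phi_i}$ for which $I_i\subseteq J'$. Define $\tilde\vv:W\to\F$ by $\tilde\vv(af)=\vv(f)$ for $a\in W'_{J'}$ and $f\in\Omega$, and let $\tilde\vv$ be zero elsewhere. Then $\tilde\vv$ is a linear combination of the incidence vectors of the sets $W'_{J'}\Phi_i$ with $I_i\subseteq J'$. By \eqref{product}, such a set is a union of cosets $wW_{J_i}$.

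We apply Lemma \ref{leading} to $\tilde\vv$ in the thin building $W$, with the upper family generated by these $J_i$. This gives an index $i$ with $I_i\subseteq J'$ and
\begin{equation}\label{thinpart}
|W'_{J'}|\wt(\vv)=\wt(\tilde\vv)\geq|W_{J_i}|=|W'_{I_i}|\,|\Phi_i|.
\end{equation}
Finally, each coset of $W'_{I_i}$ in $W'_{J'}$ contributes at least $N'_{I_i}$ to the sum that defines $N'_{J'}$. Hence $N'_{J'}\geq N'_{I_i}|W'_{J'}|/|W'_{I_i}|$. With \eqref{thickpart} and \eqref{thinpart}, we find that $\wt(\vc)\geq N'_{I_i}|\Phi_i|=|R'_i\times\Phi_i|$.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{main}
Let $\Delta$ be a finite building of type $(W,S)$ and rank $n\geq1$, let $\F$ be a field, and let $\T$ be a non-empty upper family.
\begin{enumerate}[(i)]
\item The dual of $\Res_\T$ is $\Apt_{\T^*}$, and the dimensions are given by Lemma \ref{dual}. In particular, if $\Delta$ has an order, then
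\[\dim\Res_k=\sum_{|D(w)|\leq n-k}q_w\qquad\text{and}\qquad\dim\Apt_k=\sum_{|D(w)|\geq k}q_w.\]
\item The minimum weight of $\Apt_\T$ is $\min_{J\in\T}|W_J|$.
\item The minimum weight of $\Res_\T$ is the smallest size $d$ of a residue with type in $\T$. If $\Delta$ has an order, then $d=\min_{J\in\T}N_J$.
\item Assume that $\Delta$ is thick, and let $\vc\in\Res_\T$ have weight $\mu d$, where $1\leq\mu<(q+3)/4$. Then $\vc$ is a linear combination of the incidence vectors of residues $R_1,\dots,R_r$, whose types are minimal members of $\T$, such that
\[|R_1|+\dots+|R_r|\leq\frac{q-1}{q+3-4\mu}\,\wt(\vc).\]
If $\mu<\frac12\sqrt{q+3}$, then $r\leq\lceil\mu\rceil$. In particular, the minimum weight code words are exactly the vectors $\lambda\vi_R$, where $\lambda\neq0$ and $R$ is a residue of size $d$ with type in $\T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{dual}. The lower bounds in (ii) and (iii) are Lemmas \ref{aptbound} and \ref{weak}, and they are attained by generators of the codes.

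For (iv), put
\[\theta=1-\frac{4(\mu-1)}{q-1}=\frac{q+3-4\mu}{q-1}>0.\]
We show, by induction on the weight, that every $\vc'\in\Res_\T$ with $\wt(\vc')\leq\mu d$ is a linear combination of residues $R_i$ of minimal types with $\theta\sum_i|R_i|\leq\wt(\vc')$. This is clear for $\vc'=0$.

Let $\vc'\neq0$, let $K$ be a leading type of $\vc'$, and let $J=S\setminus K$. By Lemma \ref{leading}, $J\in\T$ and
\[d\leq N_J\leq\wt(\vc')\leq\mu d\leq\mu N_J.\]
The set $J$ is minimal in $\T$. Indeed, suppose that $s\in J$ and $J\setminus\{s\}\in\T$. The cosets $W_{J\setminus\{s\}}$ and $sW_{J\setminus\{s\}}$ then give $N_J\geq(1+q_s)N_{J\setminus\{s\}}\geq(q+1)d>\mu d$, a contradiction.

Lemma \ref{stability} gives a $J$-residue $R$ and a scalar $\lambda\neq0$ such that $\vc'$ differs from $\lambda$ on $e\leq2(\mu-1)N_J/(q-1)$ chambers of $R$. Subtracting $\lambda\vi_R$ removes $N_J-e$ chambers from the support and adds at most $e$. Hence
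\[\wt(\vc'-\lambda\vi_R)\leq\wt(\vc')-N_J+2e\leq\wt(\vc')-\theta|R|.\]
Applying the induction hypothesis to $\vc'-\lambda\vi_R$ completes the induction.

Since each $R_i$ has at least $d$ chambers, the expression for $\vc$ has $r\leq\mu/\theta$ terms. If $4\mu^2<q+3$, then
\[(\mu+1)\theta=\mu+1-\frac{4(\mu^2-1)}{q-1}>\mu.\]
So $r<\mu+1$, that is, $r\leq\lceil\mu\rceil$. As $q\geq2$, this applies to $\mu=1$, which gives the last statement.
\end{proof}

For projective spaces, the minimum weights can be written down explicitly. We put $[a]_q!=\prod_{i=1}^{a}(1+q+\dots+q^{i-1})$.

\begin{corollary}
Let $\Delta$ be the building of complete flags of $\PG(n,q)$, let $1\leq k\leq n$, and put $m=n+1-k$. Write $n+1=am+b$ with $0\leq b<m$. Over every field, the minimum weights of $\Res_k$ and $\Apt_k$ are, respectively,
\[\big([a+1]_q!\big)^b\big([a]_q!\big)^{m-b}\qquad\text{and}\qquad\big((a+1)!\big)^b\,(a!)^{m-b}.\]
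\end{corollary}
\begin{proof}
The sets $J$ of size $k$ correspond to the compositions $(a_1,\dots,a_m)$ of $n+1$, with $N_J=\prod_i[a_i]_q!$ and $|W_J|=\prod_ia_i!$. If $a_i\geq a_j+2$, both products decrease when $(a_i,a_j)$ is replaced by $(a_i-1,a_j+1)$.
\end{proof}

For instance, in $\PG(3,2)$ the codes $\Res_1$, $\Res_2$, $\Apt_2$ and $\Apt_3$ have parameters $[315,251,3]$, $[315,63,9]$, $[315,252,4]$ and $[315,64,24]$.

Inequality \eqref{frac} also leads to a weighted form of Reed's majority logic algorithm \cite{Reed}. Decoding in the thin case is treated in \cite{BGX}.

\begin{corollary}\label{decoding}
Assume that $\Delta$ has an order. In $\Res_\T$ and in $\Apt_\T$, every error of weight less than half the minimum weight can be corrected with a number of operations that is polynomial in $|\Ch|$.
\end{corollary}
\begin{proof}
Suppose that $\vc+\ve$ is received, where $\vc\in\Res_\T$ and $\wt(\ve)<d/2$. We compute $\langle\ve,\va_\alpha\rangle$ for all charts $\alpha$, in order of decreasing rank. The charts of rank $0$ then give $\ve$.

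Let $\alpha$ have type $K$. If $K\in\T^*$, then $\langle\ve,\va_\alpha\rangle=\langle\vc+\ve,\va_\alpha\rangle$. Otherwise $J=S\setminus K\in\T$. In that case, each pair $(\beta,u)\in E(\alpha)\times W_J$ casts the vote $\langle\ve,\vc_{\beta,1}-\vc_{\beta,u}\rangle$, which is already known by Lemma \ref{differences}(i). We give this vote the weight $q_u/|E(\alpha)|$, so the total weight is $N_J\geq d$. A vote equals $\langle\ve,\va_\alpha\rangle$ unless $X_{\beta,u}$ meets $\supp(\ve)$. By \eqref{frac}, the wrong votes have total weight at most $\wt(\ve)<d/2$, so the majority is correct.

A chart $\alpha$ of type $K$ is determined by $\alpha(1)$ and $\alpha(w_K)$, by Lemma \ref{standard}(ii). So there are at most $|\Ch|^2$ charts in all. Since also $|W|\leq|\Ch|$, the number of operations is polynomial.

For $\Apt_\T$, we compute the products $\langle\ve,\vi_{R_K(x)}\rangle$ in the same way, from the $|W_J|$ equally weighted votes $\langle\ve,\vd_{x,1}-\vd_{x,u}\rangle$. As the layers are disjoint, at most $\wt(\ve)$ of these votes are wrong.
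\end{proof}

\begin{remark}
The order of magnitude $\sqrt q$ in Theorem \ref{main}(iv) cannot be improved in general. Take the building of rank $2$ whose chambers form a $(q+1)\times(q+1)$ grid, so that $\Res_1$ is spanned by the rows and columns and $d=q+1$. Let $h=\lceil\sqrt{(q+1)/2}\,\rceil$, with $q$ large. The sum of $h$ rows minus the sum of $h$ columns has weight $2h(q+1-h)$, so $\mu\leq2h-1$. The coefficients in an expression of this word are unique, up to adding a constant on the rows and subtracting it on the columns. Hence every expression uses at least $2h$ residues.
\end{remark}

\begin{remark}
We have classified the minimum weight code words only for the residue codes of thick buildings. In the other cases they need not be multiples of generators. For example, $\Apt_1=\Res_n^\perp$ consists of all vectors with coordinate sum zero, so it contains $\vi_x-\vi_y$ for any two chambers $x$ and $y$. If $\Delta$ is thin and $\F=\F_2$, this code is also the residue code $\Res_1$.
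\end{remark}

\end{document}
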